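\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ISh}{I^{\mathrm{Sh}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\hgt}{ht}

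\begin{document}

\title[The Fourier expansion of the Shintani lift]{A short proof of the Fourier expansion of the Shintani lift of harmonic Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alfes-Neumann and Schwagenscheidt which expresses the Fourier coefficients of the regularized Shintani lift of a harmonic Maass form of weight $2k+2$ through CM values and regularized cycle integrals. It covers all $k \geq 0$, all congruence subgroups and arbitrary principal parts. Each coefficient of non-zero index is a Gaussian average of line integrals, and these are compared by means of a closed $1$-form. The coefficients of square index, which were the main difficulty, then follow from a single contour shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Shintani theta lift}
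Shintani \cite{shintani} proved that the traces of cycle integrals of a cusp form of weight $2k+2$ are the Fourier coefficients of a cusp form of weight $3/2+k$. Bringmann, Guerzhoy and Kane \cite{bgk} obtained a version for weakly holomorphic forms. Alfes-Neumann and Schwagenscheidt \cite{ans} extended the theta lift to all harmonic Maass forms and determined its Fourier expansion. The purpose of this note is to give a simpler proof of their result.

In this introduction we take $\Gamma = \SL_2(\Z)$ and $k$ odd. Write $\tau = u+iv$, $z = x+iy$, $q = e^{2\pi i\tau}$ and $d\mu = y^{-2}dx\wedge dy$. The lift of a harmonic Maass form $G$ of weight $2k+2$ is the regularized integral
\[
\ISh(G,\tau) = 2\sqrt{v}\int_{\Gamma\backslash\H}^{\reg}G(z)\sum_{a,b,c\in\Z}(az^2+bz+c)^{k+1}e^{-4\pi v(a|z|^2+bx+c)^2/y^2}q^{b^2-4ac}\,d\mu .
\]
For $D>0$ let $\tr(G,D)$ be the sum of the cycle integrals of $G(z)Q(z,1)^kdz$ over the classes of integral binary quadratic forms $Q$ of discriminant $D$. If $D$ is a square, the geodesics run into the cusp, and the integrals are regularized as in Section~\ref{sec cycle}.

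\begin{thm}[Alfes-Neumann and Schwagenscheidt]
Let $a^+(0)$ be the constant term of the holomorphic part of $G$. Then $\ISh(G,\tau)$ is the sum of
\[
a^+(0)\zeta(-k)+\sum_{D>0}\tr(G,D)q^D
\]
and an explicit non-holomorphic series, which is built from the principal part of $\xi_{2k+2}G$ and the CM values of $R_{-2k}^k\xi_{2k+2}G$.
\end{thm}

We prove the complete expansion, in the generality of \cite[Theorem 6.1]{ans}, in Theorem~\ref{thm main}. Three of its signs differ from those in the December 2017 arXiv version of \cite{ans}, to which all our references point; see Remark~\ref{rem signs}.

\subsection{Earlier work}
The proof in \cite{ans} adapts the method of Bruinier, Funke and Imamo\={g}lu \cite{bfi}. One constructs a singular preimage of the Schwartz function under the Laplace operator and applies Stokes' theorem on the truncated modular curve. For square index this leads to lattice sums of singular functions, which are evaluated by analytic continuation and Poisson summation in terms of Bernoulli polynomials, Hermite polynomials and polygamma functions. Several binomial identities and a second formula for the regularized cycle integral are then needed to recognize the result.

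Singular preimages are also the main tool in the later work on meromorphic forms \cite{abs} and nearly holomorphic forms \cite{lz}. Crawford and Funke \cite{cf} derive the expansion for cusp forms from a singular theta lift. We know of no previous proof of the full theorem other than the one in \cite{ans}.

\subsection{The idea of the proof}
We truncate the theta integral and unfold it, for every index. The Gaussian attached to $Q$ depends only on the distance from the CM point or geodesic of $Q$. So the contribution of $Q$ is a Gaussian average of the integrals of $\omega = G(z)Q(z,1)^kdz$ over the equidistant curves $c_t$. Since $G$ is harmonic, there are a holomorphic $1$-form $\nu$ and an odd polynomial $P$ such that
\[
\omega+P(t)\bar\nu \quad\text{is closed.}
\]
Around a CM point this reduces the integral over $c_t$ to a residue of $\nu$. Around a closed geodesic it shows that the integrals over $c_t$ and $c_0$ differ by an odd function of $t$, whose average is zero. For an infinite geodesic two horizontal segments near the cusps contribute as well. Their averages can be computed one Fourier term at a time, and they yield the counterterms of the regularized cycle integral in the form in which these are defined. No lattice sum of singular functions occurs, and the special polynomials, polygamma functions and binomial identities disappear from the proof.

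Several ingredients are classical. Integration over equidistant curves is the usual way to treat cusp forms \cite{shintani,ks}. Unfolding a truncated integral is the idea of Zagier's version of the Rankin--Selberg method \cite{zagier}, and for index $0$ we do nothing else. Our closed form is an instance of Green's form, compare \cite{lewiszagier}. Deformed contours and exponential integrals are used to handle exponentially growing terms in \cite{bde}. The function $K$ in \eqref{eq K} is essentially the profile of the preimage found in \cite{ans}, and the residue at a CM point is the same as there. What we add is the treatment of the square indices.

\subsection{Outline of the work}
Sections~2 and~3 fix the notation and define the regularized cycle integrals, following \cite{ans}. In Section~4 we show that the lift exists and unfold it. The theorem is stated and proved in Section~5. We use no results from \cite{ans}.

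\section{Preliminaries}

\subsection{The quadratic space}
Let $N$ be a positive integer. Let $V$ be the space of rational matrices $X = \left(\begin{smallmatrix}x_2&x_1\\x_3&-x_2\end{smallmatrix}\right)$ with the quadratic form $Q(X) = N\det(X)$, on which $\SL_2$ acts by conjugation. Put
\[
Q_X(z) = N(x_3z^2-2x_2z-x_1),\qquad p_z(X) = -\frac{\sqrt N}{y}(x_3|z|^2-2x_2x-x_1).
\]
One checks that $p_{\gamma z}(\gamma X) = p_z(X)$ and $Q_{\gamma X}(\gamma z) = j(\gamma,z)^{-2}Q_X(z)$ for $\gamma\in\SL_2(\R)$, and that
\begin{equation}\label{eq pQ}
|Q_X(z)|^2 = Ny^2\big(p_z(X)^2-4Q(X)\big),\qquad \frac{\partial}{\partial\bar z}p_z(X) = \frac{iQ_X(z)}{2\sqrt N y^2}.
\end{equation}
We fix an even lattice $L\subset V$, a class $h\in L'/L$, and a congruence subgroup $\Gamma\subseteq\SL_2(\Z)$ which preserves every coset of $L$ in $L'$. A bar over a group denotes its image in $\SL_2(\Z)/\{\pm1\}$. For $m\neq0$ the set $L_{m,h} = \{X\in L+h: Q(X) = m\}$ consists of finitely many $\Gamma$-orbits.

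\subsection{Cusps}
The points of $\mathbb P^1(\Q)$ correspond to the isotropic lines $\ell\subset V$, with $\infty$ corresponding to the span of $X_\infty = \left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Choose $\sigma_\ell\in\SL_2(\Z)$ with $\sigma_\ell\infty = \ell$. Let $\alpha_\ell$ be the width of the cusp $\ell$ for $\overline\Gamma$, and define $\beta_\ell>0$ by $\sigma_\ell^{-1}(\ell\cap L) = \beta_\ell\Z X_\infty$. If $\ell$ meets $L+h$, define $0\leq\kappa_\ell<\beta_\ell$ by $\sigma_\ell^{-1}(\ell\cap(L+h)) = (\kappa_\ell+\beta_\ell\Z)X_\infty$. Sums over $\ell$ run over representatives modulo $\Gamma$.

Let $\hgt(z) = \max_{\gamma\in\SL_2(\Z)}\Im(\gamma z)$ and $\H_T = \{z\in\H:\hgt(z)\leq T\}$. We have $\hgt(z)\leq\max(y,1/y)$, and $\log\hgt$ is $1$-Lipschitz for the hyperbolic metric because $\log y$ is.

\subsection{CM points and geodesics}\label{sec geodesics}
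Let $Q(X) = -m\neq0$, and put
\[
\delta = 2\sqrt{N|m|},\qquad t = t(z) = -\frac{p_z(X)}{2\sqrt{|m|}}.
\]
If $m<0$, then $\overline\Gamma_X$ is finite and $Q_X$ has a zero $z_X\in\H$. Here $t = \sgn(x_3)\cosh\rho$, where $\rho$ is the distance from $z$ to $z_X$. If $m>0$, then $c_X = \{t = 0\}$ is a geodesic, and $|t| = \sinh\rho$, where $\rho$ is the distance from $z$ to $c_X$. We orient $c_X$ by $dz/Q_X(z)>0$, which agrees with \cite[Section 2.3]{ans}. If $m/N$ is not a square, then $c(X) = \Gamma_X\backslash c_X$ is compact.

We call $X$ \emph{split} if $m = Nd^2$ with $d\in\Q_{>0}$. Then $\overline\Gamma_X$ is trivial, and $c_X$ runs from a cusp $\ell_{-X}$ to a cusp $\ell_X$. We have $\sigma_{\ell_X}^{-1}X = d\left(\begin{smallmatrix}-1&2r_X\\0&1\end{smallmatrix}\right)$ for some $r_X\in\Q$. Put $g_X = \sigma_{\ell_X}\left(\begin{smallmatrix}1&r_X\\0&1\end{smallmatrix}\right)$, so that $Q_{g_X^{-1}X}(z) = \delta z$. At the two ends of $c_X$ we use the coordinates $z_\pm = x_\pm+iy_\pm = g_{\pm X}^{-1}z$. Since $g_{-X}^{-1}g_X$ swaps $0$ and $\infty$, we have $z_+z_- = -b$ for a constant $b>0$. Hence
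\begin{equation}\label{eq ends}
t = \frac{x_+}{y_+} = -\frac{x_-}{y_-},\qquad y_+y_-(1+t^2) = b.
\end{equation}

\subsection{Harmonic Maass forms}
Throughout, $k\geq0$ is an integer and $G$ is a harmonic Maass form of weight $2k+2$ for $\Gamma$, see \cite{bf}. Thus $G$ is smooth and transforms with weight $2k+2$, it satisfies $y^{k+1}|G(z)|\ll e^{C\hgt(z)}$ for some $C$, and
\[
F = \xi_{2k+2}G = 2iy^{2k+2}\,\overline{\partial G/\partial\bar z}
\]
is holomorphic of weight $-2k$. With $e(z) = e^{2\pi iz}$ and $n\in\alpha_\ell^{-1}\Z$, the forms $G_\ell = G|\sigma_\ell$ and $F_\ell = F|\sigma_\ell$ have the expansions
\begin{align}
G_\ell(z) &= \sum_{n\gg-\infty}a_\ell^+(n)e(nz)+a_\ell^-(0)y^{-2k-1}+\sum_{0\neq n\ll\infty}a_\ell^-(n)\E_{2k+2}(4\pi ny)e(nz),\label{eq G}\\
F_\ell(z) &= \sum_na_{F,\ell}(n)e(nz) = -(2k+1)\overline{a_\ell^-(0)}+\sum_{n\neq0}(4\pi n)^{-2k-1}\overline{a_\ell^-(n)}e(-nz).\label{eq F}
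\end{align}
Here, for $\kappa\geq1$,
\[
\E_\kappa(y) = \frac{(-1)^{\kappa+1}}{(\kappa-1)!}\bigg(e^y\sum_{j=0}^{\kappa-2}j!\,y^{-j-1}-\Ei(y)\bigg),\qquad \Ei(y) = \mathrm{p.v.}\int_{-\infty}^ye^x\frac{dx}{x},
\]
so that $\E_\kappa'(y) = e^y(-y)^{-\kappa}$. For split $X$ we put $G_X = G|g_X$ and $F_X = F|g_X$. The coefficients of $G_X$ are $a_X^\pm(n) = a_{\ell_X}^\pm(n)e(nr_X)$.

Finally, let $R_\kappa = 2i\partial_z+\kappa/y$ and $R_\kappa^n = R_{\kappa+2n-2}\circ\dots\circ R_\kappa$. Induction on $n$ gives the standard formula
\begin{equation}\label{eq raising}
R_\kappa^nf = (2i)^n(z-\bar z)^{1-\kappa-n}\,\partial_z^n\big((z-\bar z)^{\kappa+n-1}f\big).
\end{equation}

\section{Regularized cycle integrals of harmonic Maass forms}\label{sec cycle}

Let $\Gamma(k+1,\lambda) = k!\,e^{-\lambda}\sum_{j=0}^k\lambda^j/j!$ be the incomplete Gamma function, and put
\begin{equation}\label{eq Y}
Y(\lambda) = k!\sum_{j=0}^k\frac{(-1)^j}{j!}\E_{2k+2-j}(\lambda),\qquad\text{so that}\qquad Y'(\lambda) = \frac{e^{2\lambda}\Gamma(k+1,\lambda)}{\lambda^{2k+2}}.
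\end{equation}
For split $X$ the counterterm at the cusp $\ell_X$ is
\begin{align*}
S_X(T) &= -a_X^+(0)\frac{T^{k+1}}{k+1}+a_X^-(0)\frac{T^{-k}}{k}+\sum_{n\neq0}a_X^+(n)\frac{\Gamma(k+1,2\pi nT)}{(2\pi n)^{k+1}}\\
&\quad+\sum_{n\neq0}a_X^-(n)\frac{\E_{2k+2}(4\pi nT)\Gamma(k+1,2\pi nT)-2^{-2k-1}Y(2\pi nT)}{(2\pi n)^{k+1}},
\end{align*}
where $T^{-k}/k$ stands for $-\log T$ if $k = 0$.

\begin{dfn}[{\cite[Definition 3.2]{ans}}]\label{dfn cycle}
Let $X$ be split, let $T$ be large, and let $c_X^T$ be the part of $c_X$ on which $y_+,y_-\leq T$. Then
\[
\int_{c(X)}^{\reg}GQ_X^k\,dz = \int_{c_X^T}GQ_X^k\,dz+i^{k+1}\delta^k\big(S_X(T)+(-1)^{k+1}S_{-X}(T)\big).
\]
For compact $c(X)$ the symbol denotes the ordinary integral.
\end{dfn}

By \eqref{eq Y} we have $S_X'(T) = -G_X(iT)T^k$, so the value does not depend on $T$.

\section{The Shintani theta lift}

Put
\[
\varphi(X,z) = \sqrt v\,Q_X(z)^{k+1}e^{-\pi vp_z(X)^2},\qquad\theta_h(\tau,z) = \sum_{X\in L+h}\varphi(X,z)q^{-Q(X)}.
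\]
The function $\theta_h$ has weight $-2k-2$ in $z$. In the notation of \cite{ans} it is the $h$-th component of $y^{2k+2}\overline{\Theta_{Sh}(\tau,z)}$. Let $\mathcal D_T^\alpha$ be the union of the translates by $0,\dots,\alpha-1$ of the set $\{|x|\leq\frac12,\ |z|\geq1,\ y\leq T\}$. The sets $\sigma_\ell\mathcal D_T^{\alpha_\ell}$ together form a fundamental domain for $\Gamma\backslash\H_T$.

\begin{dfn}[{\cite[Definition 5.1]{ans}}]
The $h$-th component of the Shintani lift of $G$ is
\[
\ISh_h(G,\tau) = \CT_{s=0}\sum_\ell\lim_{T\to\infty}\int_{\mathcal D_T^{\alpha_\ell}}G_\ell(z)\,(\theta_h|\sigma_\ell)(\tau,z)\,y^{-s}d\mu,
\]
where $\CT_{s=0}$ is the constant term at $s = 0$ of the continuation from large $\Re(s)$.
\end{dfn}

From now on $c$ denotes a positive constant which may change from line to line.

\begin{lem}\label{lem theta}
As $y\to\infty$ we have $(\theta_h|\sigma_\ell)(\tau,z) = A_\ell(\tau)y^{k+2}+O(e^{-cy^2})$ for some function $A_\ell$, locally uniformly in $x$ and $\tau$. Estimates of the same shape hold for the derivatives in $\tau$ and for the partial sum
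\[
\vartheta_\ell(y) = \sum_{X\in\ell\cap(L+h)}\varphi(\sigma_\ell^{-1}X,z).
\]
\end{lem}

\begin{proof}
The function $\theta_h|\sigma_\ell$ is the same series taken over $\sigma_\ell^{-1}(L+h)$. The exponential factor in its general term has absolute value
\[
\exp\Big(-\pi vN\big(x_3^2y^2+2(x_2-x_3x)^2+(x_1+2x_2x-x_3x^2)^2y^{-2}\big)\Big),
\]
so the terms with $x_3\neq0$ contribute $O(e^{-cy^2})$. For $x_3 = 0$ and fixed $x_2$, the entry $x_1$ runs through a coset of $\beta_\ell\Z$, and
\[
\varphi(X,z) = y^{k+1}f\Big(\frac{x_1+2x_2x}{y}\Big),\qquad f(s) = \sqrt v(-N)^{k+1}(s+2ix_2)^{k+1}e^{-\pi vNs^2}.
\]
By Poisson summation the sum over $x_1$ is $\beta_\ell^{-1}y^{k+2}\int_\R f+O((1+|x_2|)^{k+1}e^{-cy^2})$. For $x_2 = 0$ this is the claim on $\vartheta_\ell$. Multiplying by $q^{Nx_2^2}$ and summing over $x_2$ gives the claim on $\theta_h$. Derivatives in $\tau$ only insert polynomials in $Q(X)$ and $p_z(X)$, which does not affect the argument.
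\end{proof}

We write $f_1(T)\doteq f_2(T)$ if $f_1(T)-f_2(T) = AT^{k+1}+A'\log T+o(1)$ as $T\to\infty$, for some constants $A,A'$. Two constants related by $\doteq$ are equal. If $f(y)$ is a linear combination of $y^k$ and $y^{-k-1}$ up to $O(e^{-cy^2})$, then integrating these two powers shows that
\begin{equation}\label{eq CT}
\CT_{s=0}\int_1^\infty f(y)y^{-s}dy\doteq\int_1^Tf(y)\,dy.
\end{equation}

\begin{prop}\label{prop unfolding}
The lift exists and is smooth. It has an expansion $\ISh_h(G,\tau) = \sum_mC(m,v)q^m$ with
\begin{equation}\label{eq unfolded}
C(m,v)\doteq\sum_{X\in\Gamma\backslash L_{-m,h}}\int_{\Gamma_X\backslash\H_T}G(z)\varphi(X,z)\,d\mu .
\end{equation}
For $m\neq0$ the domain $\Gamma_X\backslash\H_T$ may be replaced by the larger set
\[
D_X = \begin{cases}\{z\in\H:y_+,y_-\leq T\},&\text{if $X$ is split},\\ \Gamma_X\backslash\H,&\text{otherwise}.\end{cases}
\]
\end{prop}

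\begin{proof}
By Lemma~\ref{lem theta} and \eqref{eq G},
\[
y^{-2}\int_0^{\alpha_\ell}G_\ell\cdot(\theta_h|\sigma_\ell)\,dx = \alpha_\ell A_\ell(\tau)\big(a_\ell^+(0)y^k+a_\ell^-(0)y^{-k-1}\big)+O(e^{-cy^2}).
\]
So the lift exists and is smooth, and \eqref{eq CT} gives $\ISh_h(G,\tau)\doteq\int_{\Gamma\backslash\H_T}G\theta_h\,d\mu$, uniformly in $u$. We take Fourier coefficients in $u$ and unfold, which is allowed since $\Gamma\backslash\H_T$ is compact. This proves \eqref{eq unfolded}.

Let $m\neq0$, and let $z\in D_X$ with $\hgt(z)>T$. We claim that $\hgt(z)\ll1+|t|$. If $X$ is not split, then $\hgt$ is bounded on $\{z_X\}$ or $c_X$, respectively, and hence $\hgt(z)\ll e^\rho\ll1+|t|$. If $X$ is split, then $\hgt(z)\leq\min(1/y_+,1/y_-)\leq\sqrt{(1+t^2)/b}$ by \eqref{eq ends}. Thus on the set that we add we have $1+|t|\gg T$ and $G\varphi = O(e^{-ct^2})$. The part of $D_X$ with $j\leq|t|\leq j+1$ has area $O(\log(T(j+2)))$; for split $X$ this follows from $d\mu = dt\,dy_+/y_+$ and \eqref{eq ends}. So the integral changes by $o(1)$.
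\end{proof}

\section{The Fourier expansion of the Shintani lift}

For $m>0$, $d>0$ and a $\Gamma$-invariant function $f$ we consider the traces
\begin{gather*}
\tr(G,-m,h) = \sum_{X\in\Gamma\backslash L_{-m,h}}\int_{c(X)}^{\reg}GQ_X^k\,dz,\qquad
\tr^+(f,m,h) = \sum_{\substack{X\in\Gamma\backslash L_{m,h}\\x_3>0}}\frac{f(z_X)}{|\overline\Gamma_X|},\\
\tr^c(F,-Nd^2,h) = \sum_{X\in\Gamma\backslash L_{-Nd^2,h}}\ \sum_{n<0}a_{F,\ell_X}(n)(4\pi n)^ke(nr_X).
\end{gather*}
An argument $\pm h$ stands for the value at $h$ plus $(-1)^{k+1}$ times the value at $-h$. Let $\iota_\ell(m,h)$ be $1$ if $\ell = \ell_X$ for some split $X\in L_{-m,h}$, and $0$ otherwise. Put
\begin{align*}
b_{\ell,1}(m,h) &= 2i\sqrt{mN}\big(\iota_\ell(m,h)-\iota_\ell(m,-h)\big),\\
Z_\ell(s) &= (-1)^{k+1}\zeta(s,\kappa_\ell/\beta_\ell)+\zeta(s,1-\kappa_\ell/\beta_\ell),
\end{align*}
where $\zeta(s,a)$ is the Hurwitz zeta function and $\zeta(s,0) = \zeta(s)$. Note that $Z_\ell$ is entire for $k = 0$. We also need the functions
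\begin{gather*}
\beta_{3/2+k}(w) = \int_1^\infty e^{-wx}x^{-3/2-k}dx,\qquad\beta_{3/2+k}^c(-w) = \sum_{j\geq0}\frac{w^j}{j!\,(j-k-1/2)},\\
\calF(w) = \frac{\sqrt\pi}{2\sqrt w}e^w\erfc(\sqrt w)-\sqrt\pi\int_0^{\sqrt w}e^{x^2}\erfc(x)\,dx+\frac12\log w+\log2-\frac12\Gamma'(1).
\end{gather*}
The series is the analytic continuation in $k$ of $\int_0^1e^{wx}x^{-3/2-k}dx$.

\begin{thm}\label{thm main}
Let $k\geq0$, let $G$ be a harmonic Maass form of weight $2k+2$ for $\Gamma$, and let $F = \xi_{2k+2}G$. For $k>0$ we have
\begin{align*}
\ISh_h(G,\tau) &= \sqrt N\sum_{m>0}\tr(G,-m,h)q^m\\
&\quad+\sum_{m<0}\pi\bigg(\frac{-\sqrt N}{4\pi\sqrt{|m|}}\bigg)^{k+1}\overline{\tr^+(R_{-2k}^kF,-m,\pm h)}\,v^{-k-1/2}\beta_{3/2+k}(4\pi|m|v)q^m\\
&\quad-\sum_{d\in\Q_{>0}}\pi\Big(\frac{-i}{4\pi d}\Big)^{k+1}\overline{\tr^c(F,-Nd^2,\pm h)}\,v^{-k-1/2}\beta_{3/2+k}^c(-4\pi Nd^2v)q^{Nd^2}\\
&\quad+\sum_{\substack{\ell\\\ell\cap(L+h)\neq\emptyset}}\frac{\alpha_\ell}{2}\bigg(N^{k+1/2}\beta_\ell^kZ_\ell(-k)a_\ell^+(0)+\frac{k!\,Z_\ell(k+1)}{(\pi\beta_\ell)^{k+1}}a_\ell^-(0)v^{-k-1/2}\bigg).
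\end{align*}
For $k = 0$ one has to add
\[
\frac1{\sqrt N}\sum_\ell\frac{\alpha_\ell}{\beta_\ell}a_\ell^-(0)\sum_{m>0}b_{\ell,1}(m,h)\calF(4\pi mv)q^m
\]
to the right-hand side.
\end{thm}

\begin{rem}\label{rem signs}
\begin{enumerate}
\item In \cite[Theorem 6.1]{ans} the first three lines carry the extra factors $(-1)^k$, $-1$ and $(-1)^{k+1}$. The remaining terms agree, with $b_{\ell,1}$ read off from the definition of the unary theta series $\overline{\Theta_{\ell,1}}$ there.

The signs can be tested for $N = k = 1$ and $\Gamma = \SL_2(\Z)$, with $L$ the lattice of integral matrices in $V$. For $G = E_4$ our formula gives the coefficients $-\frac1{12}$ and $\frac56$ at $m = 0$ and $m = \frac14$, in accordance with Cohen's Eisenstein series $1-10q-\cdots$ of weight $5/2$ \cite{cohen}. If $F = E_4E_6/\Delta$, it gives $-2,-20,-216$ for the coefficients of $\xi_{5/2}\ISh(G,\tau)$ of index $-\frac14,0,1$. These are $-2$ times the coefficients $1,10,108$ of the weak Jacobi form $\phi_{0,1}$ \cite{ez}.
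\item The lift inherits the weight $3/2+k$ from the theta function \cite[Theorem 4.1]{borcherds}, and all terms above are harmonic except those containing $\calF$. The twisted scalar valued statements of \cite{ans} are derived there from the vector valued theorem by the method of \cite{ae}. That step is not affected by our proof.
\end{enumerate}
\end{rem}

\subsection{A closed $1$-form}
Fix $X$ with $Q(X) = -m\neq0$, and let $\delta$ and $t$ be as in Section~\ref{sec geodesics}. Put $\epsilon = \sgn(m)$, $w = 4\pi|m|v$ and
\[
g(t) = \sqrt{w/\pi}\,e^{-wt^2},\qquad\langle f\rangle = \int_\R g(t)f(t)\,dt,\qquad P(t) = \int_0^t(s^2+\epsilon)^kds.
\]
Note that $\langle1\rangle = 1$ and that $P$ is odd. Away from the zero of $Q_X$ we have the $\Gamma_X$-invariant forms
\[
\omega = GQ_X^k\,dz,\qquad\nu = \delta^{2k+1}FQ_X^{-k-1}dz.
\]

\begin{lem}\label{lem key}
The forms $\nu$ and $\omega+P(t)\bar\nu$ are closed, and $G\varphi\,d\mu = \sqrt N\,g(t)\,dt\wedge\omega$.
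\end{lem}

\begin{proof}
Since $d\bar z\wedge dz = 2iy^2d\mu$, the identities \eqref{eq pQ} say that
\begin{equation}\label{eq dt}
|Q_X|^2 = \delta^2y^2(t^2+\epsilon),\qquad Q_X\,d\mu = \delta\,dt\wedge dz.
\end{equation}
The second one gives the last claim, as $\delta\sqrt v = \sqrt{Nw/\pi}$. The form $\nu$ is holomorphic, and
\[
d\omega = -y^{-2k}\overline FQ_X^k\,d\mu = -(t^2+\epsilon)^k\delta^{2k}\,\overline{FQ_X^{-k}}\,d\mu = -P'(t)\,dt\wedge\bar\nu.\qedhere
\]
\end{proof}

Let $c_t$ be the level curves of $t$ in $D_X$. By \eqref{eq dt} the form $dz/Q_X$ is real on them, and we orient them so that it is positive. Fubini's theorem then gives
\begin{equation}\label{eq average}
\int_{D_X}G\varphi\,d\mu = \sqrt N\int g(t)\Big(\int_{c_t}\omega\Big)dt.
\end{equation}
When we average, we will meet the entire function
\begin{equation}\label{eq K}
K(s) = 2\int_s^\infty g(t)\big(P(t)-P(s)\big)dt = \int_s^\infty(t^2+\epsilon)^k\erfc(\sqrt w\,t)\,dt.
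\end{equation}
We have $K = K_0-P$, where $K_0(s) = K(0)+\int_0^s(t^2+\epsilon)^k\erf(\sqrt w\,t)\,dt$ is even. The three special functions in the theorem arise as follows.

\begin{lem}\label{lem special}
\begin{enumerate}
\item If $\epsilon = -1$, then $K(1) = \frac{k!}{2\sqrt\pi}w^{-k-1/2}\beta_{3/2+k}(w)$.
\item If $\epsilon = 1$, then $K_0(i) = -\frac{k!}{2\sqrt\pi}w^{-k-1/2}\beta_{3/2+k}^c(-w)$.
\item We have $\big\langle t\arctan t-\frac12\log(1+t^2)\big\rangle = \calF(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s^2 = -\epsilon$, then
\[
\frac{\partial}{\partial w}K(s) = -\frac1{\sqrt{\pi w}}\int_s^\infty(t^2+\epsilon)^ke^{-wt^2}t\,dt = -\frac{k!}{2\sqrt\pi}w^{-k-3/2}e^{\epsilon w}.
\]
So in (1) and (2) the two sides differ by a constant. In (1) both sides tend to $0$ as $w\to\infty$. In (2) both sides are Laurent series in odd powers of $\sqrt w$. Hence the constants vanish.

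For (3) we use $\int_\R e^{-s^2}(x^2+s^2)^{-1}ds = \pi x^{-1}e^{x^2}\erfc(x)$ for $x>0$, see \cite[7.4.11]{as}. Integration by parts gives $\langle t\arctan t\rangle = \frac1{2w}\langle(1+t^2)^{-1}\rangle$, which is therefore the first term of $\calF(w)$. Moreover,
\[
\langle\log(1+t^2)\rangle+\log w = \frac1{\sqrt\pi}\int_\R e^{-s^2}\log(w+s^2)\,ds = \frac{\Gamma'(1/2)}{\Gamma(1/2)}+2\sqrt\pi\int_0^{\sqrt w}e^{x^2}\erfc(x)\,dx,
\]
as one sees by differentiating in $\sqrt w$. Finally, $\Gamma'(1/2)/\Gamma(1/2) = \Gamma'(1)-2\log2$.
\end{proof}

To pass from $w$ back to $v$ we will use
\begin{equation}\label{eq constants}
\sqrt{N/\pi}\,\delta^kw^{-k-1/2} = \bigg(\frac{\sqrt N}{2\pi\sqrt{|m|}}\bigg)^{k+1}v^{-k-1/2}.
\end{equation}

\subsection{Coefficients of negative index}
Let $m<0$. Since $\varphi(-X,z) = (-1)^{k+1}\varphi(X,z)$, it suffices to treat $x_3>0$. We integrate over $\H$ and divide by $|\overline\Gamma_X|$ afterwards. The curves $c_t$ with $t>1$ are the circles around $z_X$. They run counterclockwise, because $Q_X'(z_X) = i\delta$. As $Q_X = Nx_3(z-z_X)(z-\bar z_X)$, the residue theorem and \eqref{eq raising} give
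\[
W := \int_{c_t}\nu = \frac{2\pi i\,\delta^{2k+1}}{k!\,(2i)^k(i\delta)^{k+1}}R_{-2k}^kF(z_X) = \frac{2\pi\delta^k}{(-2)^kk!}R_{-2k}^kF(z_X).
\]
By Lemma~\ref{lem key}, $\int_{c_t}\omega+P(t)\overline W$ does not depend on $t$. Letting $t\to1$ we find $\int_{c_t}\omega = -(P(t)-P(1))\overline W$. Hence \eqref{eq average}, Lemma~\ref{lem special}(1) and \eqref{eq constants} yield
\[
\int_\H G\varphi\,d\mu = -\frac{\sqrt N}2\,\overline WK(1) = \pi\bigg(\frac{-\sqrt N}{4\pi\sqrt{|m|}}\bigg)^{k+1}\overline{R_{-2k}^kF(z_X)}\,v^{-k-1/2}\beta_{3/2+k}(w).
\]
Summing over $X$ gives the second line of the theorem.

\subsection{Coefficients of index $0$}
The vector $X = 0$ contributes nothing, and a non-zero vector on an isotropic line $\ell$ has stabilizer $\Gamma_\ell$. So in \eqref{eq unfolded} a cusp $\ell$ which meets $L+h$ contributes the integral of $G_\ell\vartheta_\ell\,d\mu$ over $\{0\leq x\leq\alpha_\ell\}\cap\H_T$, where
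\[
\vartheta_\ell(y) = \sqrt v\sum_{x_1\in\kappa_\ell+\beta_\ell\Z}(-Nx_1)^{k+1}e^{-\pi vNx_1^2/y^2}.
\]
Points with $y\leq T<\hgt(z)$ satisfy $y<1/T$, and there $G_\ell\vartheta_\ell = O(e^{-c/y^2})$. Up to $o(1)$ we may therefore integrate over $[0,\alpha_\ell]\times(0,T]$. By Lemma~\ref{lem theta} and \eqref{eq CT} we obtain
\[
\alpha_\ell\int_0^T\big(a_\ell^+(0)+a_\ell^-(0)y^{-2k-1}\big)\vartheta_\ell(y)\frac{dy}{y^2}\doteq\alpha_\ell\CT_{s=0}\big(a_\ell^+(0)M(s)+a_\ell^-(0)M(s+2k+1)\big),
\]
where, by termwise integration for $\Re(s)>k+1$,
\[
M(s) = \int_0^\infty\vartheta_\ell(y)y^{-s-2}dy = \frac{\sqrt v\,N^{k+1}}{2(\pi vN)^{(s+1)/2}}\,\Gamma\Big(\frac{s+1}2\Big)\beta_\ell^{k-s}Z_\ell(s-k).
\]
This function is holomorphic at $s = 0$ and at $s = 2k+1$, and its values there give the fourth line of the theorem.

\subsection{Coefficients of positive index}
Let $m>0$, so that $\epsilon = 1$. For fixed $t_0$, the closed form
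\begin{equation}\label{eq closed}
\omega-\big(P(t_0)-P(t)\big)\bar\nu
\end{equation}
equals $\omega$ on $c_{t_0}$ and $\omega-P(t_0)\bar\nu$ on $c_0$. If $X$ is not split, these are homotopic loops, so $\int_{c_t}\omega = \int_{c_0}\omega-P(t)\int_{c_0}\bar\nu$ for all $t$. Since $\langle P\rangle = 0$, formula \eqref{eq average} gives $C(m,v) = \sqrt N\tr(G,-m,h)$, as claimed.

From now on let $m = Nd^2$. The arcs $c_{t_0}$ and $c_0 = c_X^T$ are opposite sides of a quadrilateral. By \eqref{eq ends}, its other sides are the horizontal segments from $z_\pm = iT$ to $z_\pm = (\pm t_0+i)T$. In the coordinate $z_+$ we have $\omega = \delta^kG_X(z)z^kdz$ and $\nu = \delta^kF_X(z)z^{-k-1}dz$. Replacing $X$ by $-X$ multiplies $\omega$, $\nu$ and $t$ by $(-1)^k$, $(-1)^{k+1}$ and $-1$. Integrating \eqref{eq closed} around the quadrilateral, we thus find
\[
\int_{c_t}\omega = \int_{c_X^T}\omega-P(t)\int_{c_X^T}\bar\nu+\delta^k\big(B_X(t)+(-1)^{k+1}B_{-X}(-t)\big),
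\]
where
\begin{equation}\label{eq B}
B_X(t) = \int_{iT}^{(t+i)T}G_X(z)z^kdz-T^{-k}\int_0^t\big(P(t)-P(s)\big)\frac{\overline{F_X((s+i)T)}}{(s-i)^{k+1}}\,ds.
\end{equation}
The odd term again drops out of \eqref{eq average}, and we are left with
\begin{equation}\label{eq split}
\int_{D_X}G\varphi\,d\mu = \sqrt N\int_{c_X^T}\omega+\sqrt N\,\delta^k\big(\langle B_X\rangle+(-1)^{k+1}\langle B_{-X}\rangle\big).
\end{equation}
It remains to compute $\langle B_X\rangle$. The principal part of $F_X$ leads to the following integral.

\begin{lem}\label{lem contour}
As $\lambda\to+\infty$,
\[
\Re\int_0^\infty K(s)\frac{e^{\lambda(1+is)}}{\lambda^k(1+is)^{k+1}}\,ds = Y(\lambda)+\frac\pi{k!}K_0(i)+o(1).
\]
\end{lem}

\begin{proof}
The function $K$ decays rapidly as $\Re(s)\to+\infty$ in horizontal strips. So we may integrate from $0$ up to $2i$, passing to the right of $i$, and then from $2i$ to $2i+\infty$. The second piece is $O(e^{-\lambda})$. With $s = ix$ the first piece becomes
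\[
\int_0^2\big(iK_0(ix)+\Pi(x)\big)E(x)\,dx,\qquad E(x) = \frac{e^{\lambda(1-x)}}{\lambda^k(1-x)^{k+1}},\qquad\Pi(x) = \int_0^x(1-t^2)^kdt.
\]
Here and in the rest of the proof the path passes below $x = 1$. The functions $K_0(ix)$ and $\Pi(x)$ are real on the real axis, and their derivatives vanish to order at least $k$ at $x = 1$. In particular $K_0(ix)E(x)$ has residue $-K_0(i)/k!$. The imaginary part of its integral is $\pi$ times this residue. So the first summand contributes $\pi K_0(i)/k!$ to the real part.

The second summand contributes $\widetilde Y(\lambda)+o(1)$, where $\widetilde Y(\lambda) = \Re\int_0^\infty\Pi E\,dx$. We show that $\widetilde Y = Y$. Since $\lambda\,\partial_\lambda E = -\partial_x((1-x)E)$, integration by parts and \eqref{eq Y} give
\[
\widetilde Y'(\lambda) = \lambda^{-k-1}\int_0^\infty(1+x)^ke^{\lambda(1-x)}dx = \frac{e^{2\lambda}\Gamma(k+1,\lambda)}{\lambda^{2k+2}} = Y'(\lambda).
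\]
Both $Y$ and $\widetilde Y$ lie in the space $\R\Ei(\lambda)+e^\lambda\R[\lambda^{-1}]$. For $Y$ this is clear. For $\widetilde Y$ it holds because $\Pi(x)-\Pi(1)$ is divisible by $(1-x)^{k+1}$, and because
\[
\Re\int_0^\infty E\,dx = \Re\int_{-\infty}^\lambda e^ss^{-k-1}ds = (-1)^{k+1}\E_{k+1}(\lambda),
\]
by $k$ integrations by parts along a path avoiding $0$. This space contains no non-zero constant. Indeed, the logarithmic singularity at $\lambda = 0$ rules out the term $\Ei(\lambda)$, and $e^{-\lambda}$ is not a rational function. Hence $\widetilde Y = Y$.
\end{proof}

\begin{prop}\label{prop B}
We have
\[
\langle B_X\rangle\doteq i^{k+1}S_X(T)+i^{k+1}\sqrt\pi\,w^{-k-1/2}\beta_{3/2+k}^c(-w)\sum_{n>0}\frac{a_X^-(n)}{(8\pi n)^{k+1}}+ia_X^-(0)\calF(w),
\]
where the last term is present only for $k = 0$.
\end{prop}

\begin{proof}
Both sides are linear in $G_X$. So we may split $G_X$ into its exponentially decaying part and finitely many further Fourier terms, and treat these separately.

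\emph{The decaying part.} It consists of the terms with $a_X^+(n)$, $n>0$, and $a_X^-(n)$, $n<0$. This part and its image under $\xi_{2k+2}$ are $O(e^{-cy})$ uniformly in $x$, so $\langle B_X\rangle = o(1)$. Also $S_X(T) = o(1)$, because $\E_\kappa(y) = O(e^y)$ as $y\to-\infty$.

\emph{The constant terms.} In both cases $S_X(T)\doteq0$. For $G_X = 1$ the average $\langle B_X\rangle$ is a constant multiple of $T^{k+1}$, and for $G_X = y^{-2k-1}$ it is a constant multiple of $T^{-k}$. So $\langle B_X\rangle\doteq0$, unless $k = 0$ and $G_X = 1/y$. In that case $F_X = -1$ and $B_X(t) = t+\int_0^t\frac{t-s}{s-i}ds$. The even part of this function is $i(t\arctan t-\frac12\log(1+t^2))$, so $\langle B_X\rangle = i\calF(w)$ by Lemma~\ref{lem special}(3).

\emph{The growing terms.} These are of the form $f(y)e(nz)$, with $f = 1$ and $n<0$, or with $f(y) = \E_{2k+2}(4\pi ny)$ and $n>0$. A primitive of $z^ke(nz)$ is
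\[
\Phi(z) = -i^{k+1}(2\pi n)^{-k-1}\Gamma(k+1,-2\pi inz),
\]
so the first integral in \eqref{eq B} equals $f(T)\big(\Phi((t+i)T)-\Phi(iT)\big)$. Now $\Phi((t+i)T)$ is $e^{-2\pi nT}e(nTt)$ times a polynomial in $t$ and $T$. Since the Fourier transform of a Gaussian is a Gaussian, its average is $O(e^{-cT^2})$. Hence the first integral has average
\[
i^{k+1}f(T)\frac{\Gamma(k+1,2\pi nT)}{(2\pi n)^{k+1}}+o(1).
\]
This settles the case $n<0$, in which $F_X = 0$.

For $n>0$ we have $F_X = (4\pi n)^{-2k-1}e(-nz)$. With $\lambda = 2\pi nT$, the second term in \eqref{eq B} is
\[
-\frac{i^{k+1}}{2^{2k+1}(2\pi n)^{k+1}}\int_0^t\big(P(t)-P(s)\big)\frac{e^{\lambda(1+is)}}{\lambda^k(1+is)^{k+1}}\,ds.
\]
Replacing $t$ by $-t$ conjugates this integral. By Fubini's theorem and \eqref{eq K}, its average is therefore the left-hand side in Lemma~\ref{lem contour}. The term $Y(\lambda)$ there supplies the remaining part of $i^{k+1}S_X(T)$. By Lemma~\ref{lem special}(2), the term $\pi K_0(i)/k!$ gives the stated multiple of $\beta_{3/2+k}^c(-w)$.
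\end{proof}

We now insert Proposition~\ref{prop B} into \eqref{eq split} and sum over $X\in\Gamma\backslash L_{-m,h}$. By Definition~\ref{dfn cycle}, the integrals over $c_X^T$ and the terms $S_{\pm X}(T)$ add up to $\sqrt N\tr(G,-m,h)$. By \eqref{eq F} we have
\[
\sum_X\sum_{n>0}\frac{a_X^-(n)}{(4\pi n)^{k+1}} = (-1)^k\,\overline{\tr^c(F,-m,h)},
\]
so \eqref{eq constants} turns the terms with $\beta_{3/2+k}^c$ into the third line of the theorem. For $k = 0$ there remains
\[
i\sqrt N\,\calF(w)\sum_X\big(a_{\ell_X}^-(0)-a_{\ell_{-X}}^-(0)\big).
\]
If $\iota_\ell(m,h) = 1$, the vectors $X\in L_{-m,h}$ with $\ell_X = \ell$ form a coset of $L\cap\ell$. They are parametrized by $r_X$, which runs through a coset of $\frac{\beta_\ell}{2d}\Z$, and $\Gamma_\ell$ shifts $r_X$ by $\alpha_\ell\Z$. So exactly $2d\,\iota_\ell(m,h)\alpha_\ell/\beta_\ell$ classes $X$ end in the cusp $\ell$. Likewise, $2d\,\iota_\ell(m,-h)\alpha_\ell/\beta_\ell$ classes start there. This gives the additional term for $k = 0$ and completes the proof of Theorem~\ref{thm main}.\qed

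\end{document}
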